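\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Regular Stein Neighborhood Bases]
{On Regular Stein Neighborhood Bases of Holomorphically Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact neighborhood retract in a complex manifold of
dimension at least three has a continuous regular Stein neighborhood basis
if and only if it is holomorphically convex in some Stein neighborhood.
Nothing is assumed about its smoothness or its complex points. In
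particular, a closed polynomially convex submanifold of $\CC^n$, $n\ge3$,
has a basis of polynomially convex, strictly pseudoconvex tubular
neighborhoods. We also construct a smooth torus in $\CC^2$ which has a Stein
neighborhood basis, although no small Stein neighborhood has its homotopy
type.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact set in a complex manifold. Convexity arguments often
give arbitrarily small Stein neighborhoods of $K$, as sublevel sets of a
plurisubharmonic function. The critical points of that function may
accumulate at $K$, and then the topology of the neighborhoods has little to
do with that of $K$. Forstneri\v c \cite{For2} asked whether this can be
avoided for a real surface with hyperbolic complex points. Slapar \cite{Sla}
showed that it can when the points are flat, using the following notion.

\begin{defn}\label{regular}
A basis $\{\Omega_\epsilon,\ \epsilon\in(0,1)\}$ of open neighborhoods of
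$K$ is \emph{regular} if, for each $\epsilon$,
\begin{enumerate}
\item $\Omega_\epsilon=\bigcup_{s<\epsilon}\Omega_s$,
\item $\overline\Omega_\epsilon=\bigcap_{s>\epsilon}\Omega_s$,
\item $K$ is a strong deformation retract of $\Omega_\epsilon$.
\end{enumerate}
We call a regular basis \emph{continuous} if, in addition,
\begin{enumerate}
\item[(4)] $\Omega_\epsilon$ is the interior of $\overline\Omega_\epsilon$.
\end{enumerate}
\end{defn}

Condition (4) excludes jumps in which a nowhere dense set is filled in. It
holds whenever $\Omega_\epsilon$ is smoothly bounded, as in \cite{Sla}.

Neighborhoods of this kind were later found for certain unions of two
totally real subspaces by Star\v ci\v c \cite{Sta1,Sta2}, and for a
four-sphere with hyperbolic complex tangencies by Slapar and Strle
\cite{SlS}. These constructions depend on explicit plurisubharmonic
functions, adapted to a normal form. We show that from dimension three on,
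the problem has a general answer. By an ANR we mean a set which is a retract
of one of its neighborhoods. Compact subanalytic sets are ANRs, and so are
all topologically embedded compact manifolds and polyhedra, however wild.

\begin{thm}\label{main}
Let $K$ be a compact ANR in a complex manifold of dimension $n\ge3$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is $\OO(X)$-convex in some Stein open neighborhood $X$.
\item[(b)] $K$ has a continuous regular Stein neighborhood basis.
\end{enumerate}
If {\rm(a)} holds, the basis can be chosen so that each $\Omega_\epsilon$ is
Runge in $X$, and so that, except for a sequence of values $\epsilon\to0$,
the set $\overline\Omega_\epsilon$ is an $\OO(X)$-convex domain with smooth
strictly pseudoconvex boundary. If moreover $K$ is a closed smooth
submanifold, all $\Omega_\epsilon$ can be taken to be tubular neighborhoods.
\end{thm}

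Here a tubular neighborhood is the image of a smooth open embedding of the
normal bundle which is the identity on $K$. One cannot replace (a) by the
existence of a Stein neighborhood basis. The possibility raised in the
introduction of \cite{Sla}, that no member of a Stein basis has the right
homotopy type, can be unavoidable even for a smooth real surface.

\begin{thm}\label{example}
For every $n\ge2$ there is a smoothly embedded $n$-torus $K\subset\CC^n$
which has a Stein neighborhood basis, and such that $b_n(W)\ge2$ for every
sufficiently small Stein neighborhood $W$ of $K$. For $n=2$, the torus is
totally real outside one circle.
\end{thm}

The closest general results are those of Eliashberg \cite{Eli} and of
Cieliebak and Eliashberg \cite{CE2}. They decide when a domain is isotopic
to a strictly pseudoconvex one, or to an $\OO(X)$-convex one. Their
isotopies do not keep a prescribed compact set inside the domain. Gompf's
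families of Stein neighborhoods \cite{Gom} are also obtained only after
moving the set. In Theorem \ref{main} the set $K$ stays fixed. We achieve
this by working in the shell between two Stein neighborhoods of $K$. There we
use Lazarev's theorem on flexible subcobordisms \cite{Laz} and the
deformation theorems of \cite{CE1}.

Theorem \ref{main} has two limitations. It says nothing for $n=2$, where the
handle theory we use fails, so it does not decide the original question of
\cite{For2}. Also, we do not know whether the exceptional sequence of
parameters can be avoided. It appears because a Stein cobordism which is
smoothly a product may carry no strictly plurisubharmonic defining function
without critical points, see \cite{Laz}.

\section{Topology near a holomorphically convex set}

In this section and the next, $X$ is a Stein manifold of dimension $n\ge3$.
A \emph{domain} is a compact smooth submanifold with boundary, of
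codimension zero. It is \emph{admissible} if it is $\OO(X)$-convex and its
boundary is strictly pseudoconvex. For domains $D\subset\Int E$, a Morse
function on the cobordism $E\setminus\Int D$ is always required to have
$\partial D$ and $\partial E$ as its lowest and highest level sets, both
regular. If it is strictly plurisubharmonic, we call it a \emph{Stein
function} for $(D,E)$. We recall some standard facts, see \cite{CE1,CE2}.

\begin{enumerate}
\item[(S1)] The admissible domains are the regular sublevel sets of strictly
plurisubharmonic exhaustion functions of $X$. Their components are
admissible, and their interiors are Stein and Runge. Every $\OO(X)$-convex
compact set has a basis of admissible neighborhoods.
\item[(S2)] Any admissible pair $D\subset\Int E$ has a Stein function
$\phi$. For every such $\phi$ and every regular value $c$, the domain
$D\cup\{\phi\le c\}$ is admissible.
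\item[(S3)] Stein functions for $(D,G)$ and $(G,E)$ can be combined into one
for $(D,E)$ with the same critical points and indices.
\item[(S4)] Critical points of strictly plurisubharmonic Morse functions
have index at most $n$. Hence $H^k(E,D;M)=0$ for $k>n$ and all local
coefficients $M$. Also $(D,\partial D)$ is $(n-1)$-connected. So if $D$ is
connected, then $\partial D$ is connected and
$\pi_1(\partial D)\cong\pi_1(D)$.
\end{enumerate}

For (S2) and (S3) one takes a regularized maximum of the inner function and
a steep affine function of the outer one. In (S3) this creates no critical
points, since both functions increase across $\partial G$.

For the rest of this section, $K\subset X$ is a connected, compact,
$\OO(X)$-convex ANR, and $\pi=\pi_1(K)$. We say that $A\supset K$
\emph{deforms into $K$ in $B$} if the inclusion $A\to B$ is homotopic,
relative to $K$, to a map into $K$. Every neighborhood $B$ of $K$ contains a
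neighborhood $A$ with this property. If the inclusion of $K$ in a manifold
is a weak homotopy equivalence, then $K$ is a strong deformation retract of
that manifold. By West's theorem \cite{Wes}, $K$ has the homotopy type of a
finite complex.

We fix a connected admissible neighborhood $E$ of $K$ which admits a
retraction $r\colon E\to K$. Through $r$, every $\ZZ\pi$-module defines
local coefficients on $E$.

\begin{lem}\label{cohomology}
Let $D$ be a connected admissible neighborhood of $K$.
\begin{enumerate}
\item[(a)] $H^k(D,K;M)=0$ for $k>n$ and all local coefficients $M$ on $D$.
\item[(b)] If $D\subset\Int E$ deforms into $K$ in $E$, then also
$H^n(D,K;M)=0$ for every $\ZZ\pi$-module $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an admissible neighborhood $D'\subset\Int D$ of $K$ which deforms into
$K$ in $D$. By homotopy extension, the identity of $(D,K)$ is homotopic to a
map which factors through $(D,D')$. So $H^k(D,D';M)\to H^k(D,K;M)$ is onto,
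and (a) follows from (S4). For (b), consider the exact sequence
$$H^n(E,K;M)\to H^n(D,K;M)\to H^{n+1}(E,D;M)=0.$$
The first map is zero, since it factors through $H^n(K,K;M)$.
\end{proof}

Part (b) is the essential consequence of holomorphic convexity. It says that
the excess topology of $D$ lies below dimension $n$, so that handles of
index at most $n$ can remove it.

We call a domain $T$ with $K\subset\Int T$ a \emph{thickening} of $K$ if the
inclusion $K\to T$ is a homotopy equivalence, $\partial T$ is connected, and
$\pi_1(\partial T)\to\pi_1(T)$ is an isomorphism. The next proof is an
embedded form of Wall's procedure of attaching cells \cite{Wa1}.

\begin{lem}\label{thickening}
There is a thickening of $K$ in $\Int E$.
\end{lem}

\begin{proof}
Choose connected admissible neighborhoods $D\subset\Int D_1$ and
$D_1\subset\Int E$ of $K$, such that $D$ deforms into $K$ in $D_1$, and
$D_1$ deforms into $K$ in $E$. The kernel of $r_*\colon\pi_1(D_1)\to\pi$ is
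normally generated by finitely many loops in $\partial D_1$. They are
contractible in $E$, and hence in $E\setminus\Int D_1$ by (S4). As $2n\ge6$,
we may assume that they bound disjoint embedded discs there. Adding thin
neighborhoods of these discs to $D_1$ gives a domain $N\subset\Int E$ for
which $r_*\colon\pi_1(N)\to\pi$ is an isomorphism.

Consider domains $T\subset\Int N$ with the following property.
\begin{itemize}
\item[$(*)$] $T$ is obtained from $D$ by attaching handles of indices
between $2$ and $n$, and the inclusion $T\to N$ is homotopic to a map into
$K$.
\end{itemize}
The domain $D$ is one of them. Composing the homotopy in $(*)$ with $r$
shows that the inclusion is in fact homotopic to $r|_T$.

\emph{Claim.} Let $T$ satisfy $(*)$, let $2\le k\le n$, and let
$\alpha\colon S^{k-1}\to T$ be a map such that $r\circ\alpha$ is
null-homotopic in $K$. If $k=n$, assume also that
$r_*\colon\pi_1(T)\to\pi$ is an isomorphism. Then a $k$-handle can be
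attached to $T$ inside $N$, along a sphere homotopic to $\alpha$, so that
$(*)$ is preserved.

Indeed, $r|_T$ extends to a map $T\cup_\alpha e^k\to K$. By homotopy
extension, the inclusion of $T$ extends to a map $T\cup_\alpha e^k\to N$
which is homotopic to a map into $K$. The cell gives an element of
$\pi_k(N,T)$. Put $C=N\setminus\Int T$. The pair $(T,\partial T)$ is
$(n-1)$-connected, because $T$ is built from handles of index at most $n$.
The pair $(C,\partial T)$ is $1$-connected, because
$\pi_1(\partial T)\cong\pi_1(T)$ maps onto $\pi_1(N)\cong\pi_1(C)$. By
homotopy excision \cite[Theorem 4.23]{Hat}, our element comes from
$\pi_k(C,\partial T)$. For $k<n$, a generic representative is an embedded
disc. For $k=n$, it has finitely many double points. Since $n\ge3$ and
$\pi_1(\partial T)\cong\pi_1(C)$, these can be piped off across
$\partial T$ by a homotopy of maps of pairs \cite[Chapter 4]{Wa3}. A thin
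neighborhood of the embedded disc is the required handle. This proves the
claim.

Starting with $T=D$, we use the claim for $k=2,\dots,n-1$ in turn, to kill
the kernel of the split surjection
$r_*\colon\pi_{k-1}(T)\to\pi_{k-1}(K)$. Finitely many handles suffice. For
$k=2$ this holds because both groups are finitely presented. For $k>2$ the
kernel is $H_{k-1}(T,K;\ZZ\pi)$ by the Hurewicz theorem. This module is
finitely generated, since the lower homology vanishes and the chain complex
of $(T,K)$ is equivalent to a finite free $\ZZ\pi$-complex.

We now have $\pi_1(T)\cong\pi$ and $H_i(T,K;\ZZ\pi)=0$ for $i<n-1$. Only
handles of index less than $n$ have been added to $D$, so Lemma
\ref{cohomology} gives $H^i(T,K;M)=0$ for all $i\ge n$ and all
$\ZZ\pi$-modules $M$. The chain complex of $(T,K)$ is therefore equivalent
to a single projective module
$$P=H_{n-1}(T,K;\ZZ\pi)\cong
\ker\bigl(r_*\colon\pi_{n-1}(T)\to\pi_{n-1}(K)\bigr),$$
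placed in degree $n-1$. It is also equivalent to a finite free complex, so
$P$ is finitely generated and stably free. Applying the claim with $k=n-1$
and a constant map $\alpha$ replaces $P$ by $P\oplus\ZZ\pi$. So we can make
$P$ free. We then attach $n$-handles along a basis of $P$. The result
satisfies $H_*(T,K;\ZZ\pi)=0$ and $\pi_1(T)\cong\pi$, so $K\to T$ is a
homotopy equivalence. Since $(T,\partial T)$ is $2$-connected, $T$ is a
thickening.
\end{proof}

\begin{lem}\label{morse}
Let $T\subset\Int E$ be any thickening of $K$, and let $D\subset\Int T$ be a
connected admissible neighborhood of $K$. Then $\partial T$ is a regular
level set of a Morse function on $E\setminus\Int D$ with no critical points
of index greater than $n$.
\end{lem}

\begin{proof}
We use handle trading \cite[Theorem 3]{Wa2}: if a connected cobordism of
dimension $m$ is $q$-connected relative to one end, and $q\le m-4$, then it
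can be built on that end from handles of index greater than $q$. We apply
this with $m=2n$ and $q=n-1$ to the outer ends of
$$C_1=T\setminus\Int D,\qquad C_2=E\setminus\Int T.$$
The dual decompositions then have only handles of index at most $n$, and
together they give the required function. So it remains to show that
$(C_1,\partial T)$ and $(C_2,\partial E)$ are $(n-1)$-connected.

Each of $D$, $T$, $E$ has connected boundary, whose inclusion is an
isomorphism on $\pi_1$. Hence $C_1$ and $C_2$ are connected, and van
Kampen's theorem gives $\pi_1(\partial T)\cong\pi_1(C_1)\cong\pi$ and
$\pi_1(\partial E)\cong\pi_1(C_2)\cong\pi_1(E)$. Write
$\Lambda=\ZZ\pi_1(E)$. Poincar\'e duality, excision and $T\simeq K$ give
\begin{align*}
H_i(C_1,\partial T;\ZZ\pi)&\cong H^{2n-i}(T,D;\ZZ\pi)
\cong H^{2n-i-1}(D,K;\ZZ\pi),\\
H_i(C_2,\partial E;\Lambda)&\cong H^{2n-i}(E,T;\Lambda)
\cong H^{2n-i}(E,K;\Lambda).
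\end{align*}
The domain $D$ deforms into $K$ in $T$. So for $i\le n-1$ both groups vanish
by Lemma \ref{cohomology}. The Hurewicz theorem on the universal covers
finishes the proof.
\end{proof}

\section{Constructions in Stein cobordisms}

A Stein function makes $E\setminus\Int D$ a Weinstein cobordism. We refer to
\cite{CE1} for Weinstein cobordisms, their homotopies, and the subclass of
\emph{flexible} ones. A Weinstein structure includes a Morse function, and
the structure is flexible if this function has no critical points of index
$n$. Two Morse functions on a cobordism are called \emph{equivalent} if they
differ by a diffeomorphism isotopic to the identity and an increasing
reparametrization of the target. We need four known results.

\begin{thm}\label{known}
The following hold for cobordisms of real dimension $2n\ge6$.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 1.5]{Laz}} A connected Weinstein cobordism is
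Weinstein homotopic to a flexible cobordism followed by a cobordism which is
smoothly a product.
\item[(b)] {\rm\cite[Theorems 14.1 and 14.9]{CE1}} Let $\psi$ be a Morse
function on a flexible Weinstein cobordism, with no critical points of index
greater than $n$. There is a Weinstein homotopy, fixed near the lower end
and fixed up to scaling near the upper end, whose final function is
equivalent to $\psi$.
\item[(c)] {\rm\cite[Theorem 15.1]{CE1}} If a Weinstein homotopy starts at
the structure defined by a Stein function, then its final function is
equivalent to a Stein function for the same complex structure.
\item[(d)] {\rm\cite[Theorem 8.5]{CE1}} Suppose that $(D,E)$ has a Stein
function with exactly one critical point, with stable disc $\Delta$. For
every neighborhood $U$ of $D\cup\Delta$, the pair has a Stein function
$\phi$ with exactly one critical point, such that $\{\phi\le c\}\subset U$
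for some $c$ above the critical value.
\end{enumerate}
\end{thm}

Part (a) is stated in \cite{Laz} for an empty lower end. Its proof by handle
slides does not use that assumption, and it is applied to cobordisms in
\cite[Section 1.3]{Laz}. For us it is important that (c) does not change the
complex structure.

\subsection{Prescribing the topology}

\begin{prop}\label{realize}
Let $D\subset\Int E$ be admissible, with $E$ connected, and let
$A\subset\Int D$ be compact. Let $\psi$ be a Morse function on
$C=E\setminus\Int D$ with no critical points of index greater than $n$. Then
there is a smooth embedding $h\colon E\to E$ with $h(D)=D$ and
$h|_A=\mathrm{id}$, such that $h(E)$ is admissible and an increasing
function of $\psi\circ h^{-1}$ is a Stein function for $(D,h(E))$. In
particular, $h(D\cup\{\psi\le c\})$ is admissible for each regular value
$c$.

If $(D,E)$ has a Stein function with no critical points of index $n$, we can
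take $h(E)=E$.
\end{prop}

\begin{proof}
The cobordism $C$ is connected, since each component of $D$ has connected
boundary. Give it the Weinstein structure of a Stein function. By Theorem
\ref{known}(a), this structure is homotopic to one for which $C=C'\cup C''$,
where $C'$ is flexible and $C''$ is a smooth collar of $\partial E$. Pushing
in along a slightly longer collar identifies $C$ with $C'$, and we use this
to transport $\psi$ to $C'$.

Apply Theorem \ref{known}(b) to $C'$. The resulting homotopy extends over
$C''$ by scaling. Altogether we have a Weinstein homotopy on $C$ whose final
function has $C'$ as a sublevel set and is equivalent to $\psi$ there. By
Theorem \ref{known}(c), that function is equivalent to a Stein function for
$(D,E)$.

Composing these identifications gives an embedding $h\colon C\to C$, and
(S2) gives the assertions about admissibility. Since $h|_{\partial D}$ is
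isotopic to the identity, $h$ extends over $D$ so as to be the identity
outside a thin collar. In the last case of the proposition, the initial
structure is already flexible and we take $C'=C$.
\end{proof}

\subsection{Joining two domains by a continuous family}

For admissible domains we write $D\prec E$ if $D\subset\Int E$ and the pair
has a Stein function without critical points. Then $E$ is $D$ with a collar
attached, and the sublevel sets form a smooth increasing family of
admissible domains from $D$ to $E$. By (S3), the relation is transitive. The
next two lemmas let us enlarge the inner domain of any pair, and reduce the
outer one, along such families.

\begin{lem}\label{grow}
Let $D\subset\Int E$ be nonempty, connected and admissible, and let
$p\in\Int E\setminus D$. There is an admissible $D'\subset\Int E$ with
$D\prec D'$ and $p\in D'$.
\end{lem}

\begin{proof}
Choose $D^+\subset\Int E$ with $D\prec D^+$ and $p\notin D^+$. The set
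$D^+\cup\{p\}$ is $\OO(X)$-convex. So it has a Stein Runge neighborhood
which is a disjoint union of a neighborhood of $D^+$ and a neighborhood of
$p$ lying in a chart. It follows that $D^+\cup B$ is admissible for a small
closed coordinate ball $B$ around $p$.

Take a Stein function for $(D^+\cup B,E)$ and regard it as a smooth Morse
function. Cancel its critical points of index $0$. As $E$ is connected, some
$1$-handle then joins $B$ to $D^+$, and we reorder the handles so that this
one comes first. Proposition \ref{realize} gives an admissible domain
$D'\subset\Int E$ such that $(D^+\cup B,D')$ has a Stein function whose only
critical point corresponds to this handle.

By (S3), the pair $(D,D')$ has a Stein function with two critical points, of
indices $0$ and $1$. The cobordism $D'\setminus\Int D$ is smoothly a
product. Apply the last part of Proposition \ref{realize} to a function
without critical points. This gives $D\prec D'$.
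\end{proof}

We measure volumes and distances in a fixed Riemannian metric on $X$.

\begin{lem}\label{shrink}
Let $D\subset\Int E$ be admissible and let $\delta>0$. There is an
admissible $E'$ with $D\subset\Int E'$, $E'\prec E$ and
$\vol(E'\setminus D)<\delta$.
\end{lem}

\begin{proof}
Take a Stein function with distinct critical values. If it has no critical
points, a low sublevel set will do. Otherwise it gives admissible domains
$D=G_0\subset G_1\subset\dots\subset G_m=E$ with one critical point between
consecutive ones.

Put $G_0'=D$. Suppose that $G_i'$ has been constructed, with $G_i'=G_i$ or
$G_i'\prec G_i$. By (S3), the pair $(G_i',G_{i+1})$ has a Stein function
with exactly one critical point. Its stable disc has volume zero. So Theorem
\ref{known}(d) gives $G_{i+1}'\prec G_{i+1}$ with
$G_i'\subset\Int G_{i+1}'$ and $\vol(G_{i+1}'\setminus G_i')<\delta/m$. We
take $E'=G_m'$.
\end{proof}

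\begin{prop}\label{join}
Let $D\subset\Int E$ be nonempty, connected and admissible. There are
admissible domains
$$D=D_1\prec D_2\prec\cdots,\qquad \cdots\prec E_2\prec E_1=E,$$
with $D_k\subset\Int E_k$, such that $\Omega=\bigcup_kD_k$ and
$L=\bigcap_kE_k$ satisfy
$$\overline\Omega=L,\qquad \Int L=\Omega.$$
\end{prop}

\begin{proof}
Suppose that $D_k\subset\Int E_k$ are given. Using Lemma \ref{grow} finitely
many times, we find $D_{k+1}\subset\Int E_k$ with $D_k\prec D_{k+1}$, such
that
\begin{equation}\label{dense}
\text{every point of $E_k$ is within $1/k$ of $D_{k+1}$.}
\end{equation}
Next choose finitely many open balls in $E_k\setminus D_{k+1}$, such that
the $1/k$-neighborhood of each point of $E_k\setminus D_{k+1}$ contains one
of them. Apply Lemma \ref{shrink} to $(D_{k+1},E_k)$, with $\delta$ smaller
than the volume of each ball. The resulting domain $E_{k+1}\prec E_k$
contains none of the balls entirely. Hence
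\begin{equation}\label{thin}
\text{every point of $E_k\setminus D_{k+1}$ is within $1/k$ of
$X\setminus E_{k+1}$.}
\end{equation}
The set $\Omega$ is open and lies in the compact set $L$. By \eqref{dense},
it is dense in $L$. By \eqref{thin}, each point of $L\setminus\Omega$ is a
limit of points outside $L$. So $\Int L=\Omega$.
\end{proof}

\section{Regular Stein neighborhood bases}

We first construct a single neighborhood with the right topology.

\begin{thm}\label{single}
Let $K$ be a connected, compact, $\OO(X)$-convex ANR in a Stein manifold $X$
of dimension $n\ge3$. Every neighborhood of $K$ contains an admissible
thickening of $K$. If $K$ is a closed smooth submanifold, this thickening
can be taken to be a closed tubular neighborhood.
\end{thm}

\begin{proof}
In the given neighborhood choose a connected admissible neighborhood $E$
which retracts onto $K$. By Lemma \ref{thickening}, there is a thickening
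$T\subset\Int E$. If $K$ is a closed submanifold, then $\dim K\le n$,
because $K$ is a retract of $E$ and $H^k(E;\ZZ/2)=0$ for $k>n$. Its
codimension is thus at least $3$, and we take for $T$ a closed tubular
neighborhood.

Let $D\subset\Int T$ be a connected admissible neighborhood of $K$. Apply
Proposition \ref{realize} to the function from Lemma \ref{morse}, with $A$ a
compact neighborhood of $K$ in $\Int D$. Then $h(T)\subset E$ is admissible,
and $h\colon T\to h(T)$ is a diffeomorphism which is the identity near $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). The set $K$ has finitely many components, and they lie in
different components of a small admissible neighborhood. So it is enough to
treat connected $K$. By Theorem \ref{single}, there is a neighborhood basis
of admissible thickenings $W_j$ with $W_{j+1}\subset\Int W_j$.

Put $\Omega_{1/j}=\Int W_j$, and let $\epsilon_j$ be the midpoint of
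$[\frac1{j+1},\frac1j]$. Apply Proposition \ref{join} to $(W_{j+1},W_j)$,
obtaining $D_k$, $E_k$, $\Omega$ and $L$. For
$\frac1{j+1}\le\epsilon<\epsilon_j$, let $\Omega_\epsilon$ run through the
interiors of the smooth families joining $D_1,D_2,\dots$. Put
$\Omega_{\epsilon_j}=\Omega$. For $\epsilon_j<\epsilon\le\frac1j$, use the
smooth families joining $\dots,E_2,E_1$.

Conditions (1), (2) and (4) of Definition \ref{regular} are clear away from
the values $\epsilon_j$. At $\epsilon_j$ they are the conclusion of
Proposition \ref{join}. For the other values of $\epsilon$, the domain
$\overline\Omega_\epsilon$ is admissible. Each $\Omega_{\epsilon_j}$ is an
increasing union of Stein Runge open sets, so it too is Stein and Runge.

Each $\Omega_\epsilon$ is obtained from some $\Int W_j$ by adding or
removing a collar disjoint from $K$. For $\epsilon=\epsilon_j$, this collar
is the union of the successive collars $D_{k+1}\setminus\Int D_k$. Hence
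$\Omega_\epsilon$ is diffeomorphic to some $\Int W_j$ by a map which is the
identity near $K$. This proves (3), and also the statement about tubular
neighborhoods.

Now assume (b). We use the theorem of Docquier and Grauert \cite{DoG}: if an
increasing family of Stein open sets satisfies
$\Omega_t=\bigcup_{s<t}\Omega_s$ and $\Omega_t=\Int\bigcap_{s>t}\Omega_s$
for all $t$, then each member is Runge in every larger one. Conditions (1),
(2) and (4) give these hypotheses. So the hull of $K$ in $X=\Omega_{1/2}$
lies in $\Omega_s$ for every $s<1/2$, and therefore equals $K$.
\end{proof}

\section{Applications to polynomially convex sets}

\begin{cor}\label{balls}
A compact, contractible, polynomially convex ANR in $\CC^n$, $n\ge3$, has a
neighborhood basis of polynomially convex, strictly pseudoconvex domains
diffeomorphic to the closed ball.
\end{cor}

\begin{proof}
The thickenings in Theorem \ref{single} are contractible, have simply
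connected boundary, and have dimension at least $6$. By the $h$-cobordism
theorem they are balls.
\end{proof}

This applies to every polynomially convex arc or topological disc. It also
applies to the part in a closed ball around $0$ of any finite union of real
linear subspaces, whenever that part is polynomially convex.

For sets which are totally real outside finitely many points, the hypothesis
of Theorem \ref{main} can be checked locally. The patching argument is
standard, compare \cite{FoS}.

\begin{cor}\label{local}
Let $K$ be a compact ANR in a complex manifold of dimension $n\ge3$, and let
$F\subset K$ be finite. Suppose that $K\setminus F$ is a smooth totally real
submanifold without boundary, and that $K$ is locally polynomially convex,
in some chart, at each point of $F$. Then $K$ has a continuous regular Stein
neighborhood basis.
\end{cor}

\begin{proof}
The squared distance $d$ to $K$ is smooth and strictly plurisubharmonic near
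$K\setminus F$. Around the points of $F$ choose disjoint coordinate balls
$B=\{|z|\le3\}$ with $K\cap B$ polynomially convex. For each of them there
is a smooth plurisubharmonic function $\sigma\ge0$ with zero set $K\cap B$
\cite[Theorem 1.3.8]{Sto}. After scaling, $\sigma\le d$ near
$K\cap\{|z|=2\}$. Take a smooth $\theta\ge0$, positive on $\{|z|\le1\}$ and
compactly supported in $\{|z|<2\}$, so small that $d-\theta$ is
plurisubharmonic near $K\cap\{1\le|z|\le2\}$.

Let $\rho=\sigma$ for $|z|\le1$, let $\rho=\max(\sigma,d-\theta)$ for
$1\le|z|\le2$, and let $\rho=d$ elsewhere. Near $K$, this function is
continuous, nonnegative and plurisubharmonic, with zero set $K$.

There is also a strictly plurisubharmonic function near $K$. To get one,
extend $|z|^2$ smoothly from the balls $\{|z|\le2\}$ and add a large
multiple of $\chi d$, where $\chi\ge0$ vanishes near $F$ and equals $1$
outside the balls $\{|z|\le1\}$. So for small $c$ the set $X=\{\rho<c\}$ is
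Stein and $K$ is $\OO(X)$-convex. Theorem \ref{main} applies.
\end{proof}

\section{A torus with no small Stein neighborhood of its homotopy type}

We now prove Theorem \ref{example}. The torus is rotationally symmetric and
has many attached annuli. Surfaces of this type were used by Forstneri\v c
\cite{For1} to construct a disc with a Stein neighborhood basis which is not
locally polynomially convex.

Let $\Delta=\{|w-\frac32|<\frac14\}$ and $I=(\frac12,\frac23)$. Choose
smooth immersions $G_\pm\colon\RR\to\CC\setminus\{0\}$ with
$G_\pm(s+1)=2G_\pm(s)$, such that
\begin{enumerate}
\item[(i)] $G_+=G_-$ outside $I+\ZZ$,
\item[(ii)] $\partial\Delta\subset G_+([0,\frac13])$ and
$G_\pm(\overline I)\subset\Delta$,
\item[(iii)] for some $s_0\in I$, each of the points $G_+(s_0)$ and
$G_-(s_0)$ is visited exactly once by the two curves together.
\end{enumerate}
For instance, on $[0,1]$ let $G_+$ start at $1$, go around
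$\partial\Delta$, cross $\Delta$, and continue to $2$. Let $G_-$ differ from
it by a small detour inside $\Delta$.

Put $f(0)=0$ and $f(\pm t)=G_\pm(-1/t)$ for $0<t\le1$. The functions
$2^{-s}G_\pm(s)$ are periodic, so $f$ is smooth and flat at $0$. Also
$f'(t)\ne0$ for $t\ne0$. Complete the graph of $f$ to a smooth embedded
closed curve $\Gamma\subset\RR\times\CC$, by an arc whose projection to
$\CC$ is an immersion. Let $Y=(\CC^*)^{n-1}\times\CC$, and for
$S\subset\RR\times\CC$ write
$$S^\sharp=\{(z,w)\in Y:\ (\log|z_1|,w)\in S,\
|z_i|=1\text{ for }2\le i\le n-1\}.$$
Then $K=\Gamma^\sharp$ is a smooth $n$-torus. For $n=2$, it is totally real
outside the circle $\{|z_1|=1,\ w=0\}$.

\begin{lem}\label{steincompact}
The torus $K$ has a Stein neighborhood basis.
\end{lem}

\begin{proof}
By taking products with thin annuli, we reduce to $n=2$. Let $V$ be an open
neighborhood of $\Gamma$. Choose $a>0$ with $-1/a\in s_0+\ZZ$, and put
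$P=f([-a,a])$. Removing the part of the graph over $(-a,a)$ from $\Gamma$
leaves an arc $(u,\omega)\colon[0,1]\to\RR\times\CC$, with $\omega$ an
immersion. For small $a$, the set $[-a,a]\times P$ lies in $V$ and meets
this arc only at its ends.

By (iii), the points $f(\pm a)$ are distinct, and near each of them $P$ is a
smooth arc which ends there and is continued by $\omega$. Extend $\omega$ to
an immersion of a thin strip around $[0,1]$, with coordinates $(x,y)$. Glue
the ends of the strip to a thin neighborhood of $P$ in $\CC$. This gives an
open Riemann surface $R\supset P\cup[0,1]$ with a local biholomorphism
$w\colon R\to\CC$. The local homeomorphism
$\mathrm{id}\times w\colon\RR\times R\to\RR\times\CC$ is injective on the
compact set
$$\Sigma=([-a,a]\times P)\cup\{(u(x),x):0\le x\le1\}.$$
So it maps a neighborhood $O$ of $\Sigma$ injectively into $V$.

The fibers of $\Sigma$ over $P\cup[0,1]$ are intervals or points. We can
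therefore choose smooth functions $\alpha<\beta$ on $R$ such that, over
$P\cup[0,1]$,
$$\Sigma\subset\{\alpha<t<\beta\},\qquad\{\alpha\le t\le\beta\}\subset O.$$
We take them constant near $P$, and depending only on $x$ in the strip. Let
$\chi(x)\ge0$ have compact support in $(0,1)$ and equal $1$ on the supports
of $\alpha'$ and $\beta'$. Add $\eta|w|^2+A\chi(x)y^2$ to $\alpha$ and
subtract it from $\beta$. For small $\eta>0$ the inclusions persist. For
large $A$, the new functions $\alpha$ and $-\beta$ have positive Laplacian
on $P\cup[0,1]$. After shrinking $R$, they are subharmonic on $R$, and the
second inclusion holds over all of $R$. The set
$$\{(z_1,\zeta)\in\CC^*\times R:\ \alpha(\zeta)<\log|z_1|<\beta(\zeta)\}$$
is then Stein. It maps biholomorphically onto a neighborhood of $K$ in
$V^\sharp$.
\end{proof}

From now on, homology has rational coefficients.

\begin{lem}\label{fill}
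Let $W\subset Y$ be a Stein open set, and let $B\subset\CC$ be an open disc.
If the torus $T=(\{0\}\times\partial B)^\sharp$ lies in $W$ and is
null-homologous there, then $(\{0\}\times B)^\sharp\subset W$.
\end{lem}

\begin{proof}
Let $L$ be the $\OO(W)$-hull of $T$. The functions $z_i^{\pm1}$ and $w$ are
holomorphic on $W$, so $L\subset(\{0\}\times\overline B)^\sharp$. Suppose
that a point $p\in(\{0\}\times B)^\sharp$ is not in $L$. Let
$\varpi\colon Y\to(\{0\}\times\CC)^\sharp$ be the retraction which replaces
each $z_i$ by $z_i/|z_i|$. In the open $(n+1)$-manifold
$(\{0\}\times\CC)^\sharp$, the torus $T$ bounds a compact region containing
$p$. Hence $T$ is not null-homologous in $Y\setminus\varpi^{-1}(p)$.

On the other hand, $L$ has a neighborhood
$D\subset W\setminus\varpi^{-1}(p)$ which is a regular sublevel set of a
strictly plurisubharmonic Morse exhaustion of $W$. All indices are at most
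$n$, so $H_n(D)\to H_n(W)$ is injective. Thus $T$ bounds in $D$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $U\subset Y$ be a tubular neighborhood of $K$. Choose a closed disc
$Q\subset\CC$ around $0$ such that $(\{0\}\times Q)^\sharp\subset U$, and
such that $\{0\}\times Q$ meets $\Gamma$ only at the origin. Choose
$0<\tau<1$ with $f([-\tau,\tau])\subset Q$. For $0<t<1$ put
$$A_t^+=([0,t]\times\{f(t)\})^\sharp,\qquad
A_t^-=([-t,0]\times\{f(-t)\})^\sharp.$$
These are unions of closed complex annuli in the variable $z_1$, each with
one boundary circle in $K$.

Let $W$ be a Stein open set with $K\subset W\subset U$ and $b_n(W)\le1$. The
map $H_n(W)\to H_n(U)\cong H_n(K)$ is onto, so it is also injective. We
claim that $A_t^\pm\subset W$ for all $0<t\le\tau$. This holds for small
$t$, and it is an open condition on $t$. So it is enough to prove it for
$t=t_0\le\tau$, assuming it for $t<t_0$. We use the continuity principle: if
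a family of closed annuli in $W$ converges to an annulus whose boundary lies
in $W$, then the limit annulus lies in $W$.

Suppose first that $-1/t_0\notin(\frac12,\frac23]+\ZZ$. By (i),
$f(t)=f(-t)$ for $t\le t_0$ close to $t_0$. For these $t$, the set
$A_t^+\cup A_t^-$ is a union of annuli with both boundary circles in $K$.
The continuity principle gives $A^\pm_{t_0}\subset W$.

Suppose now that $-1/t_0\in(\frac12,\frac23]+m$ with $m\in\ZZ$, and put
$B=2^m\Delta$. By (ii), we have $f(\pm t_0)\in B$ and
$\partial B\subset f((0,t_0))\subset Q$. So the torus
$(\{0\}\times\partial B)^\sharp$ lies in $\bigcup_{t<t_0}A_t^+\subset W$. It
bounds in $(\{0\}\times Q)^\sharp\subset U$, and hence in $W$. By Lemma
\ref{fill}, $(\{0\}\times B)^\sharp\subset W$. Both boundary circles of each
annulus in $A^\pm_{t_0}$ therefore lie in $W$, and the continuity principle
applies again. This proves the claim.

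Fix a point $p\in(\{0\}\times\{f(\tau)\})^\sharp$. It lies in $A_\tau^+$ but
not in $K$. We have shown that every Stein neighborhood $W$ of $K$ in
$U\setminus\{p\}$ has $b_n(W)\ge2$. Together with Lemma \ref{steincompact},
this proves the theorem.
\end{proof}

\end{document}
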